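\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Order and largest element orders]{Recognition of finite simple classical groups by order and largest element orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~J.~Shi asked whether a finite simple group is determined by its order and its one, two or three largest element orders. The groups $S_{2n}(q)$ and $O_{2n+1}(q)$ are known to give a negative answer. We prove that, over any fixed field, they are the only obstruction among classical groups of large dimension. The two largest element orders always suffice, and the largest one suffices except for linear groups over fields of square order, where we find new counterexamples. Under the $abc$ conjecture the bound on the dimension does not depend on the field. Unconditionally, a classical group of large dimension over an arbitrary finite field is determined, up to the same ambiguity, by its order and the element orders close to the largest one.
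\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\omega(G)$ be its {\em spectrum}, that is, the set of orders of its elements, and let $m_1(G)>m_2(G)>\dots$ be the members of this set. Every finite simple group is determined by its order and spectrum \cite{VGM}. Grechkoseeva and Vasil$'$ev \cite{GV} completed the proof of Mazurov's conjecture that the spectrum alone determines a classical group of large dimension up to an extension by automorphisms. Recognition by spectrum has now been settled for all simple groups \cite{GSV}.

It remains to ask how much of the spectrum is really needed. Kantor and Seress \cite{KS} showed that $m_1,m_2,m_3$ determine the characteristic among simple groups of Lie type in odd characteristic. Shi asked whether a simple group $L$ is determined among {\em all} finite groups by $|L|$ and its one, two or three largest element orders. Positive answers are known for the sporadic groups, for $L_2(p)$ with $p\ne7$ prime, and for some groups whose orders have few prime divisors; see \cite{LSY} for the question and references. On the other hand, Li, Shi and Yang \cite{LSY} proved that $S_6(q)$ and $O_7(q)$ can share arbitrarily many largest element orders, and that three of them do not suffice for $A_{324}$.

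We answer Shi's question for classical groups of large dimension. We write $G\sim L$ if $G\simeq L$ or $\{G,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$, and we regard $U_n(q)$ as a group over the field of order $q$.

\begin{theorem}\label{t:two}
For every prime power $q$ there is a number $d_0(q)$ with the following property. Let $L$ be a simple classical group of dimension larger than $d_0(q)$ over the field of order $q$, and let $G$ be a finite group with $|G|=|L|$. Suppose that one of the following holds:
\begin{enumerate}
\item $m_1(G)\leqslant m_1(L)$, and $L$ is not a linear group with $q$ a square;
\item $m_1(G)=m_1(L)$ and $m_2(G)=m_2(L)$.
\end{enumerate}
Then $G\sim L$. If the $abc$ conjecture is true, then $d_0(q)$ can be chosen independently of $q$.
\end{theorem}

Thus, apart from the exception in (1), $L$ is singled out among the groups of its order by having no elements of large order. The exception is necessary: in the last section we show that $L_n(u^2)$ can have the same order and the same largest element order as a direct product of $O_{2n}^-(u)$ and a cyclic group.

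With somewhat more element orders, we obtain an absolute bound on the dimension without any conjecture.

\begin{theorem}\label{t:top}
There is a number $d_0$ with the following property. Let $L$ be a simple classical group of dimension larger than $d_0$ over a field of any order $q$. Put $D=32$ if $L$ is symplectic or orthogonal, and $D=10q^2$ otherwise. If $|G|=|L|$ and the sets $\omega(G)$ and $\omega(L)$ contain the same numbers not less than $m_1(L)/D$, then $G\sim L$.
\end{theorem}

The spectrum of $L$ consists of the divisors of a list of numbers whose length is bounded in terms of the dimension \cite{But08,But10}. So for symplectic and orthogonal groups, the number of element orders used in Theorem~\ref{t:top} is bounded independently of $q$.

Our hypotheses do not determine the prime graph of $G$, on which the proofs in \cite{VGM,GV,GSV} rest. We show instead that the primitive prime divisors of $|L|$ are too numerous to fit anywhere except in a single classical composition factor of nearly the full order. The bound for solvable sections is due to Keller \cite{Kel}. Identifying a simple group through the multiplicative orders of its characteristic goes back to Artin (see \cite{KLST}), and applying $abc$ to cyclotomic values is an idea of Silverman \cite{Sil}.

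These results have limits. They use the order of $G$, so they do not supersede Mazurov's conjecture. We compute no explicit bounds on the dimension, and we do not treat small dimensions or alternating groups. Also, the uniform version of Theorem~\ref{t:two}(1) cannot avoid Diophantine input. Applied to an abelian group $G$ of squarefree exponent, it says that the product of the primes dividing $|L|$ exceeds $m_1(L)$. For $L=S_{2n}(2^f)$ with $n$ fixed, this is far stronger than what the known unconditional bounds \cite{SY} give. We leave open the following statement, which follows from $abc$ by Theorem~\ref{t:two}.

\begin{conj}
There is $d_0$ such that every simple classical group of dimension larger than $d_0$ is determined up to $\sim$ by its order and its two largest element orders.
\end{conj}

\section{Preliminaries}

Round and square brackets denote the greatest common divisor and the least common multiple. We write $(a)_r$ and $(a)_{r'}$ for the $r$-part and the $r'$-part of $a$, and similarly $|H|_r$, $|H|_{r'}$ and $|H|_\rho$ for a group $H$ and a set of primes $\rho$. The product of the prime divisors of $a$ is $\rad(a)$. The multiplicative order of $a$ modulo a prime $r$ is $e(r,a)$. The $k$th cyclotomic polynomial is $\Phi_k$, and $\Phi_k^*(a)$ is the product of $(a^k-1)_r$ over all primes $r$ with $e(r,a)=k$.

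We use the standard facts that $\varphi(k)\gg k/\log\log k$, that $k$ has $k^{o(1)}$ divisors, that the product of the primes up to $t$ is at most $4^t$, and that
\begin{equation}\label{e:phi}
\sum_{x/2<k<x}\varphi(k)=(\kappa+o(1))x^2,\quad\text{where }\kappa=9/(4\pi^2).
\end{equation}

\begin{lemma}\label{l:numbers}
Let $a$ be an integer with $|a|\geqslant2$.
\begin{enumerate}
\item $|a|^{\varphi(k)}/4\leqslant|\Phi_k(a)|\leqslant4|a|^{\varphi(k)}$. If $k>6$, then $\Phi_k^*(a)>1$ and $|\Phi_k(a)|/k\leqslant\Phi_k^*(a)\leqslant|\Phi_k(a)|$.
\item For every prime $s$, the $s$-part of $\prod_{j=1}^N(a^j-1)$ is at most $|a|^{3N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is Zsigmondy's theorem together with the usual estimates for cyclotomic values. In (2) we may assume that $s\nmid a$. If $s$ is odd and $e=e(s,a)$, the $s$-part is at most $(|a|^e+1)^{N/e}(N!)_s$. If $s=2$, it is at most $(a^2-1)^N(N!)_2$. It remains to use $(N!)_s\leqslant2^N$.
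\end{proof}

Let $T$ be one of $L_N(u)$, $U_N(u)$, $S_{2N}(u)$, $O_{2N+1}(u)$, $O_{2N}^\varepsilon(u)$, where $u$ is a power of a prime $v$. We call $N$ the {\em length} of $T$. The {\em base} $U$ of $T$ is $u$ for linear groups, $-u$ for unitary groups, and $u^2$ otherwise. Then $|T|_v$ is $|U|^{N^2/2}$ for $S_{2N}(u)$ and $O_{2N+1}(u)$, and $|U|^{N(N-1)/2}$ for the other groups. Furthermore,
\begin{equation}\label{e:order}
|T|_{v'}=a_1a_2\cdots a_N/\delta(T).
\end{equation}
Here $a_j=|U^j-1|$, except that $a_1=1$ for linear and unitary groups and $a_N=u^N-\varepsilon$ for $O_{2N}^\varepsilon(u)$. The number $\delta(T)$ divides $U-1$ and does not exceed $\max\{N,4\}$.

The {\em terms} of a linear or unitary group are $a_2,\dots,a_N$. For the other groups we split each $u^{2j}-1$ in \eqref{e:order} into two terms $u^j-1$ and $u^j+1$, and we count $u^N-\varepsilon$ as a term of $O_{2N}^\varepsilon(u)$. In the next three lemmas $N>10$, and signs of integers are ignored in lists of element orders.

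\begin{lemma}[\cite{But08}]\label{l:lin}
Let $T$ be linear or unitary and $\delta=(N,U-1)$. Then $\omega(T)$ is the set of divisors of the following numbers, where $k$ and all $n_j$ are positive:
\begin{enumerate}
\item $(U^N-1)/(\delta(U-1))$;
\item $[U^{n_1}-1,U^{n_2}-1]/(N/(n_1,n_2),U-1)$, where $n_1+n_2=N$;
\item $[U^{n_1}-1,\dots,U^{n_s}-1]$, where $s\geqslant3$ and $\sum n_j=N$;
\item $v^k(U^{n_1}-1)/\delta$, where $v^{k-1}+1+n_1=N$;
\item $v^k[U^{n_1}-1,\dots,U^{n_s}-1]$, where $s\geqslant2$ and $v^{k-1}+1+\sum n_j=N$;
\item $v^k$, where $v^{k-1}+1=N$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{But10}, see also \cite[Section 2]{GV}}]\label{l:orth}
Let $T$ be symplectic or orthogonal. Consider the numbers $[u^{n_1}-\varepsilon_1,\dots,u^{n_s}-\varepsilon_s]$, where $n_j>0$, $\sum n_j=N$, $\varepsilon_j=\pm1$, and $\prod\varepsilon_j=\varepsilon$ if $T=O_{2N}^\varepsilon(u)$. Every element order of $T$ coprime to $v$ divides one of them. Conversely, each of them lies in $\omega(T)$ after division by a divisor of $4$ if $s=1$, by a divisor of $2$ if $s=2$, and with no division if $s\geqslant3$.
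\end{lemma}

\begin{lemma}\label{l:classical}
The following hold.
\begin{enumerate}
\item Both $\log|T|_v$ and $\log|T|_{v'}$ equal $(\frac12+O(1/N))N^2\log|U|$, and $|T|_s\leqslant|U|^{3N}$ for primes $s\ne v$.
\item $m_1(T)\leqslant2u^N$, and $m_1(T)\leqslant2u^{N-1}$ if $T$ is linear or unitary.
\item Every divisor of a term that is coprime to $U-1$ lies in $\omega(T)$.
\item There are $z_1,z_2\in\omega(T)$ with $z_1,z_2\geqslant u^{N-4}$ and $(z_1,z_2)\leqslant u+1$.
\item If $T$ has a nontrivial cyclic Sylow $r$-subgroup, then $r$ divides exactly one term, $r\nmid U-1$, and $|T|_r$ divides $\Phi_e(U)$ for some $e$ with $N/2\leqslant e\leqslant N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{e:order} and Lemma~\ref{l:numbers}, and (2) is \cite[Lemma 1.3]{VGM}. Items (3) and (4) follow from Lemmas \ref{l:lin} and \ref{l:orth}. In (4), take $|U^{N-2}-1|$ and $|U^{N-3}-1|$ for linear and unitary groups, and $u^{N-2}\pm1$ for the others. In (5), clearly $r\ne2,v$. If $r$ divides two terms, then the $r$-rank of $T$ is at least $2$ by \cite[Theorem 4.10.3]{GLS}. The rest is read off from \eqref{e:order}.
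\end{proof}

\begin{lemma}\label{l:m12}
Let $L=L_n(q)$, where $n>20$ and $q$ is a square, and put $\delta=(n,q-1)$. Choose coprime $a>b$ with $a+b=n$ and $a-b$ minimal. Then
$$m_1(L)=\frac{q^n-1}{\delta(q-1)},\qquad m_2(L)=\frac{(q^a-1)(q^b-1)}{\delta(q-1)}.$$
\end{lemma}

\begin{proof}
Denote these numbers by $x$ and $y$; both lie in $\omega(L)$. We have $a-b\leqslant4$, $x/2<y<x$, and
$$y>\frac{(1-2q^{-b})q^n}{\delta(q-1)}\geqslant\frac{(1-2q^{-b})q^n}{(q-1)^2}.$$
The numbers in Lemma~\ref{l:lin}(2) are at most $y$ if $(n_1,n_2)=1$, and at most $q^n/(q^2-1)<y$ otherwise. Those in (3) are at most $(1-q^{-n/3})q^n/(q-1)^2<y$. Those in (4)--(6) are at most $pq^{n-2}/\delta\leqslant q^{n-1}/(2\delta)<y$, where $p$ is the characteristic.
\end{proof}

\begin{lemma}[Keller \cite{Kel}]\label{l:keller}
There is an absolute constant $C_0$ such that if every element order of a finite solvable group has at most $\sigma$ prime divisors, then the order of this group has at most $C_0\sigma$ prime divisors.
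\end{lemma}

\begin{lemma}\label{l:cyclic}
Suppose that a finite group $H$ has cyclic Sylow $r$-subgroups for all $r$ in a set of primes $\rho$.
\begin{enumerate}
\item If $r\in\rho$ divides the order of a nonabelian composition factor $T$, then $|T|_r=|H|_r$.
\item If every composition factor has a cyclic Hall $\rho$-subgroup, then $H$ has a $\rho$-element of order at least $|H|_\rho^{1/2}$.
\item Suppose that no prime of $\rho$ divides the order of a composition factor that is alternating of degree larger than $N_0$ or classical of length larger than $N_0$. Then $H$ has a $\rho$-element of order at least $|H|_\rho^{c}$, where $c>0$ depends only on $N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to recall why $H$ is $r$-solvable whenever $r$ divides both $|Y|$ and $|H/Y|$ for a normal subgroup $Y$. Let $R$ be a Sylow $r$-subgroup. Since $R$ is cyclic and $RY$ has a nontrivial $r$-quotient, Burnside's transfer theorem shows that $RY$ is $r$-nilpotent. Modulo $O_{r'}(Y)$, the subgroup of order $r$ in $R$ is therefore normal. Its centralizer is $r$-nilpotent by the same theorem and has abelian quotient.

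(2) By \cite[Theorem D5]{Hall}, a group whose composition factors have nilpotent Hall $\rho$-subgroups has a Hall $\rho$-subgroup. Here all Sylow subgroups of this subgroup are cyclic, so it is metacyclic.

(3) In a group of Lie type, a cyclic Sylow subgroup for a nondefining prime lies in a maximal torus. The number of classes of maximal tori is bounded in terms of the rank. Hence the primes of $\rho$ dividing the order of a given nonabelian factor can be coloured with $t=t(N_0)$ colours so that each colour gives a cyclic Hall subgroup. By (1), different factors involve different primes. Colour the remaining primes arbitrarily and apply (2) to the best colour.
\end{proof}

\section{Proof of Theorems \ref{t:two} and \ref{t:top}}

Assume that one of the assertions fails. Then there is a sequence of pairs $(L,G)$ with $|G|=|L|$ and $G\not\sim L$, in which the length $n$ of $L$ tends to infinity, and which is of one of the following kinds:
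\begin{itemize}
\item[(A)] the hypothesis of Theorem~\ref{t:two} holds and $q$ is fixed;
\item[(B)] the hypothesis of Theorem~\ref{t:two} holds and $abc$ is true;
\item[(C)] the hypothesis of Theorem~\ref{t:top} holds.
\end{itemize}
Asymptotic notation refers to this sequence. We pass to subsequences freely and assume that $n$ is large. The letter $c$ denotes positive constants, not always the same. In (A), constants may depend on $q$.

Let $p$ be the characteristic and $Q$ the base of $L$. Write $|Q|=p^f$ and $\lambda=\log|Q|$. In all cases
\begin{equation}\label{e:bounds}
m_1(G)\leqslant m_1(L)\leqslant2q^n,\qquad |G|_s\leqslant|Q|^{3n},\qquad e(s,p)\leqslant2fn
\end{equation}
for every prime divisor $s\ne p$ of $|G|$. In (B), applying $abc$ to the triple $1$, $|Q^j-1|$, $|Q|^j$ gives
\begin{equation}\label{e:abc}
|Q^j-1|/\rad(Q^j-1)\leqslant|Q|^{o(n)}\quad\text{uniformly for }1\leqslant j\leqslant n.
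\end{equation}

For $i>6$, let $R_i$ be the set of primes $r$ with $e(r,Q)=i$. Equivalently, $e(r,|Q|)=i^*$, where $i^*=i$ if $Q>0$ or $4\mid i$, and otherwise $i^*=2i$ for odd $i$ and $i^*=i/2$ for even $i$. Note that $\varphi(i^*)=\varphi(i)$. Put $K_i=fi^*$, and call $r\in R_i$ {\em leading} if $e(r,p)=K_i$.

Let $I$ be the set of integers $i$ with $n/2<i<n$. If $i\in I$ and $r\in R_i$, then $r>n/2$ and
$$|G|_r=(Q^i-1)_r=(p^{K_i}-1)_r.$$
Call a composition factor {\em special} if it is a classical group in characteristic $p$ of length larger than $10$.

Suppose that $i\in I$ and a leading prime of $R_i$ divides the order of a special factor $T$ of a section of $G$. This prime divides a term $p^t\pm1$ of $T$, and then $\Phi_{K_i}^*(p)$ divides the same term. Moreover, $\Phi_{K_i}^*(p)$ is coprime to $U-1$, where $U$ is the base of $T$, since otherwise its square would divide $|T|$. Therefore
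\begin{equation}\label{e:lead}
\Phi_{K_i}^*(p)\in\omega(T).
\end{equation}
By Lemma~\ref{l:numbers}, in (A) we have $\log\Phi_{K_i}^*(p)\geqslant c\varphi(i)$ for all $i\in I$.

\begin{lemma}\label{l:fixed}
Assume {\rm(A)}. Let $H$ be a section of $G$ and $\varnothing\ne J\subseteq I$. Suppose that for each $i\in J$, the number $\Phi_{K_i}^*(p)$ divides $|H|$ and is coprime to the orders of the special factors of $H$. Then there is $y\in\omega(H)$ dividing $\prod_{i\in J}\Phi_{K_i}^*(p)$ such that
$$\log y\geqslant c|J|\log n/\log\log n.$$
\end{lemma}

\begin{proof}
Let $\rho$ be the set of leading primes of the sets $R_i$, $i\in J$. Let $\sigma\geqslant1$ be the largest number of primes of $\rho$ dividing one element order of $H$. All these primes exceed $n/2$, so it suffices to prove that $|J|=O(\sigma\log\log n)$.

If $t=O(n)$, then the $\rho$-part of $t!$ is $e^{O(n)}$, because every prime of $\rho$ has bounded multiplicity in $t!$. We claim that also $|T|_\rho=e^{O(n)}$ for each nonabelian composition factor $T$ of $H$. This is clear for special and sporadic factors and for the Tits group. An alternating factor has degree $O(n)$ by \eqref{e:bounds} with $s\in\{2,3\}\setminus\{p\}$. For a group of Lie type in characteristic $v\ne p$, we have $|T|\leqslant|T|_v^3\leqslant|Q|^{9n}$. Any other factor has bounded rank and is defined over a field of order $p^t$, where $t=O(n)$ by Zsigmondy's theorem and \eqref{e:bounds}. This proves the claim.

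Let $K$ be the solvable radical of $H$, and let $H_1/K=T_1\times\dots\times T_t$ be the socle of $H/K$. Let $H_2/K$ be the kernel of the action on the set of the $T_j$. Each $|T_j|$ is even and divisible by $3$ or $5$, so $t=O(n)$ by \eqref{e:bounds}. Hence $|H/H_2|_\rho=e^{O(n)}$. The groups $K$ and $H_2/H_1$ are solvable. By Lemma~\ref{l:keller} applied to their Hall $\rho$-subgroups, their orders involve $O(\sigma)$ primes of $\rho$.

Join $T_j$ to $r\in\rho$ if $r$ divides $|T_j|$, and take a maximal matching in this bipartite graph. The product of the matched primes is an element order, so the matching has at most $\sigma$ edges. By maximality, an unmatched prime divides the orders of matched factors only. Thus, after $O(\sigma)$ primes are removed from $\rho$, the remaining part of $|H|_\rho$ is $e^{O(\sigma n)}$. The removal affects $O(\sigma)$ indices $i\in J$, and every other index contributes at least $\exp(cn/\log\log n)$. The required bound follows.
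\end{proof}

\begin{lemma}\label{l:good}
For all but $o(n)$ of the indices $i\in I$ with $\varphi(i)\geqslant i/4$, the group $G$ has a special factor $T(i)$ such that
\begin{enumerate}
\item a leading prime of $R_i$ divides a term of $T(i)$;
\item $T(i)$ has an element of order $h\geqslant|Q|^{cn}$ with $(h,|G|/h)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (A), Lemma~\ref{l:fixed} and \eqref{e:bounds} show that (1) fails for only $o(n)$ indices, and (2) follows from \eqref{e:lead}. Assume (B) or (C). Define the {\em weight} of a set $\rho$ of primes to be $\log|G|_\rho$. The weight of $R_i$ is $\varphi(i)\lambda+O(\log n)$ for $i\in I$.

\smallskip
{\em Step 1. For all but $o(n)$ indices $i\in I$, the primes of $R_i$ with noncyclic Sylow subgroups in $G$ have weight $o(n\lambda)$.}

In (B) this follows from \eqref{e:abc}. In (C), suppose that $n-i$ exceeds $\sqrt n$ and is not a power of $2$. We show that for each $r\in R_i$, the number $|G|_r$ divides an element order of $L$ that is at least $m_1(L)/D$. This order then lies in $\omega(G)$.

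Let $L$ be linear or unitary, and let $t$ be the even number among $n-i$ and $n-i-1$. By inclusion and exclusion, there is $a$ with $0<a<t$ such that $a(t-a)$ is coprime to $it$: the main term is $t/n^{o(1)}$ and the error is $n^{o(1)}$. Then $i$, $a$, $t-a$ are pairwise coprime. By Lemma~\ref{l:lin}(3), $\omega(L)$ contains
$$\frac{|(Q^i-1)(Q^a-1)(Q^{t-a}-1)|}{(Q-1)^2}\geqslant\frac{(1-o(1))q^{n-1}}{2(q+1)^2}\geqslant\frac{m_1(L)}{10q^2}.$$

Let $L$ be symplectic or orthogonal. Consider partitions of $n$ into two, three or four parts, each marked plus or minus, and attach $q^j\pm1$ to a part $j$ according to its mark. Call a partition {\em admissible} if the plus parts have distinct $2$-parts, there is at most one minus part, and a minus part is odd. Its {\em type} is $(-1)^m$, where $m$ is the number of plus parts. The attached numbers have pairwise greatest common divisors at most $2$. Suppose that the type is $\varepsilon$ if $L=O_{2n}^\varepsilon(q)$. Then by Lemma~\ref{l:orth}, the odd parts of the attached numbers divide one element order of $L$ that is at least $q^n/16\geqslant m_1(L)/32$.

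A prime $r\in R_i$ divides $q^i+1$, or else $i$ is odd and $r$ divides $q^i-1$. Mark $i$ accordingly and put $t=n-i$. We complete $i$ to admissible partitions of both types. If $i$ is a minus part, or $i$ is odd and $t$ is even, add the plus part $t$, or the two plus parts $2(t)_2$ and $t-2(t)_2$. In the remaining cases, if $t$ is even, first add the plus part $1$ and replace $t$ by $t-1$. Then add the minus part $t$, or a plus part $j\in\{2,4\}\setminus\{(i)_2\}$ and the minus part $t-j$.

\smallskip
{\em Step 2. Let $\rho$ consist of the primes in $\bigcup_{i\in I}R_i$ with cyclic Sylow subgroups in $G$. Those that divide the order of no special factor have weight $o(n^2\lambda)$.}

By Step 1 and \eqref{e:phi}, the weight of $\rho$ is $(\kappa+o(1))n^2\lambda$. Fix a small $\eta>0$ and a sufficiently large $N_0=N_0(\eta)$. By Lemma~\ref{l:cyclic}(3) and \eqref{e:bounds}, the primes of $\rho$ occurring in no alternating factor of degree larger than $N_0$ and in no classical factor of length larger than $N_0$ have weight $O(n\lambda)$. The degrees of those alternating factors have sum $O(n\lambda)$ by \eqref{e:bounds}, and their cyclic Sylow subgroups have prime order. So, by Lemma~\ref{l:cyclic}(1), they also account for weight $O(n\lambda)$.

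Let $T$ be a classical factor of length $N>N_0$ and base $U$. By Lemma~\ref{l:classical}(5) and \eqref{e:phi}, it accounts for weight at most $(\kappa+\eta)N^2\log|U|$. By Lemma~\ref{l:classical}(1), $\log|T|_{p'}$ is at least $(\frac12-\eta)N^2\log|U|$ if $T$ has characteristic $p$, and at least $(1-\eta)N^2\log|U|$ otherwise. Let $\alpha n^2\lambda$ and $\beta n^2\lambda$ be the sums of $N^2\log|U|$ over the factors of the first and the second sort. Comparing with the weight of $\rho$ and with $\log|G|_{p'}$, we get
$$(\kappa+\eta)(\alpha+\beta)\geqslant\kappa-o(1),\qquad(\tfrac12-\eta)\alpha+(1-\eta)\beta\leqslant\tfrac12+o(1).$$
Hence $\beta=O(\eta)+o(1)$. Since $\eta$ is arbitrary, Step 2 follows.

\smallskip
{\em Step 3. Passing to leading primes.}

Discard $o(n)$ indices. For each remaining $i$, the primes of $R_i$ that lie outside $\rho$ or occur in no special factor have weight less than $n\lambda/100$. Fix such $i$ with $\varphi(i)\geqslant i/4>n/8$.

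For $r\in R_i$, put $g(r)=K_i/e(r,p)$. This is a divisor of $f$ coprime to $i^*$. Conversely, for each such divisor $g$, all primes with $e(r,p)=K_i/g$ lie in $R_i$. Furthermore,
\begin{equation}\label{e:lte}
|G|_r=(p^{e(r,p)}-1)_r\,(g(r))_r.
\end{equation}
The primes with $g(r)$ divisible by a given $g$ divide $\Phi_{i^*}^*(p^{f/g})$, so their weight is at most
\begin{equation}\label{e:g}
\varphi(i)\lambda/g+\log(4f)=\varphi(i)\lambda/g+o(n\lambda).
\end{equation}
The primes with $e(r,p)<K_i^{2/3}$ have weight at most $K_i^{2/3+o(1)}\log p+\log f=o(n\lambda)$.

Let $\rho_i$ consist of those $r\in R_i\cap\rho$ that occur in special factors, have $g(r)$ odd, and satisfy $e(r,p)\geqslant K_i^{2/3}$. By \eqref{e:g} with $g=2$, the weight of $\rho_i$ is at least $0.4\varphi(i)\lambda$.

Suppose that $r_1,r_2\in\rho_i$ divide two different terms, of the same special factor or of different ones. Put $k=(e(r_1,p),e(r_2,p))=K_i/[g(r_1),g(r_2)]$. Then $k\geqslant K_i^{1/3}$. Both ratios $e(r_j,p)/k$ are odd, so $\Phi_k^*(p)$ divides both terms. By \eqref{e:order}, $\Phi_k^*(p)^2$ divides $|G|$; the denominator there does not matter, since a prime dividing $U-1$ divides at least $N-2$ terms. But the prime divisors of $\Phi_k^*(p)$ lie in $R_i$, so \eqref{e:lte} gives $\Phi_k^*(p)\leqslant f\leqslant k^3$. This contradicts Lemma~\ref{l:numbers}(1), as $k\to\infty$.

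So all primes of $\rho_i$ divide one term $p^t\pm1$ of one factor $T(i)$. By \eqref{e:g}, the odd numbers $g(r)$, $r\in\rho_i$, have no common divisor larger than $1$. Hence $K_i$ divides $t$ if the sign is minus, and $2t/K_i$ is an odd integer if the sign is plus. This proves (1). Item (2) holds with $h=|G|_{\rho_i}$ by Lemmas \ref{l:cyclic}(1) and \ref{l:classical}(3,5).
\end{proof}

\begin{lemma}\label{l:factor}
The group $G$ has a special factor $S$ with base $Q$ and length $N=n-o(n)\leqslant n$.
\end{lemma}

\begin{proof}
Choose one element as in Lemma~\ref{l:good}(2) in each of the distinct factors $T(i)$. By Lemma~\ref{l:cyclic}(2), the product of their orders is at most $m_1(G)^2$. So there are boundedly many such factors. Passing to a subsequence and discarding $o(n)$ further indices, we may assume that their number is constant and that each is $T(i)$ for at least $cn$ indices $i$.

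Let $T$ be one of them, of length $N$ and base $U$. Write $|U|=p^{f'}$ and $f'/f=a/b$ with $(a,b)=1$. Since $|T|\leqslant|L|$,
\begin{equation}\label{e:size}
aN^2/b\leqslant(1+o(1))n^2.
\end{equation}
Suppose that a leading prime of $R_i$ divides the term $p^t\pm1$ of $T$. Zsigmondy's theorem and \eqref{e:bounds} give $t\leqslant2fn$. As $K_i\geqslant fn/4$, we have $2t=gK_i$ with $g\leqslant16$. Since $f'$ divides $2t$, the number $a$ divides $2gi$, so $(a,i)\geqslant a/32$. There are $O(n/a)$ such indices, and hence $a=O(1)$. Also $N\geqslant t/f'\geqslant bn/(8a)$, so $b=O(1)$ by \eqref{e:size}, and $N\geqslant cn$. We may assume that $a$ and $b$ are constant for each factor.

Let $M$ be a fixed even multiple of all these $a$ and $b$, and fix $s$ with $2^s\geqslant4M$. The mean value of $\varphi(j)/j$ over $j\equiv1\pmod M$ is at least $8/\pi^2>1/2$. Consequently there are undiscarded indices $i_1,i_2=n-o(n)$ such that $i_1\equiv1\pmod M$ and $i_2=2^sj$ with $j\equiv1\pmod M$. Let $r_1$ and $r_2$ be the corresponding leading primes. From now on, $N,U,a,b$ refer to $S=T(i_1)$.

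We show that $T(i_2)=S$. Take a prime $\ell$ between $n^{2/3}$ and $2n^{2/3}$ and a leading prime $r\in R_\ell$, and put $x=(Q^\ell-1)_r$. Since $r>n/\ell$, we have $|G|_r\leqslant x^{n/\ell}$. Both $i_1$ and $\ell$ are coprime to $M$, so
$$e(r_1,U)=hi_1\quad\text{and}\quad e(r,U)=h\ell$$
with the same integer $h\leqslant4b$, which is divisible by the odd part of $b$. As $hi_1\leqslant N$, formula \eqref{e:order} gives $|S|_r\geqslant x^{i_1/\ell-2}$. In the same way, $|T(i_2)|_r\geqslant x^{cn/\ell-2}$. If these two factors were different, then $|G|_r$ would exceed $x^{n/\ell}$.

Thus $N\geqslant e(r_2,U)=bi_2/(a)_2$ and $N\geqslant(b)_{2'}\,i_1$. One of $a$ and $b$ is odd, so $N\geqslant(1-o(1))bn$. Now \eqref{e:size} yields $a=b=1$ and $N=(1+o(1))n$. If $U=-Q$, then $N\geqslant e(r_1,U)=2i_1$, which is impossible. So $U=Q$. Finally, $N\leqslant n$ because $|S|_p\leqslant|L|_p$.
\end{proof}

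In particular, $|S|=|G|^{1-o(1)}$, so $S$ occurs in $G$ exactly once and is a chief factor. Put $\Delta=(|G|/|S|)_{p'}$.

\begin{lemma}\label{l:commute}
There are a quotient $\overline G$ of $G$ by a normal $p$-subgroup and a normal subgroup $C$ of $\overline G$ such that $S\leqslant\overline G/C\leqslant\Aut S$ and
$$[y,z]\leqslant m_1(L)\quad\text{for all }y\in\omega(C),\ z\in\omega(S).$$
\end{lemma}

\begin{proof}
Let $X$ be a normal subgroup of $G$ minimal with respect to having $S$ as a composition factor. Then $X$ is perfect, and $X/X_0\simeq S$ for some normal subgroup $X_0$ of $G$.

Let $W$ be a chief factor of $G$ below $X_0$ that is not a $p$-group. Suppose that $X$ does not centralize $W$. By minimality, $S$ is a section of $\Aut W$. If $W$ is an elementary abelian $s$-group, then Lemma~\ref{l:numbers}(2) and \eqref{e:bounds} give $|S|_p\leqslant|W|^3\leqslant|Q|^{9n}$. If $W$ is a product of $t$ nonabelian simple groups, then they are smaller than $S$, so $S$ is a section of the symmetric group of degree $t$. In this case $|S|_p\leqslant2^t\leqslant|Q|^{3n}$. Both bounds contradict $\log|S|_p=(\frac12+o(1))n^2\lambda$.

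Hence $X$ centralizes every such $W$, and $X_0$ is solvable. Put $\overline G=G/O_p(X)$. The Fitting subgroup $F$ of $\overline{X_0}$ is a $p'$-group. The perfect group $X$ stabilizes a normal series of $F$ and so centralizes $F$. Therefore $\overline{X_0}=F$ is central in $\overline X$, that is, $\overline X$ is quasisimple. Take $C=C_{\overline G}(\overline X)$.
\end{proof}

If $L$ is symplectic or orthogonal, then $S\ne L_N(q^2)$ by Lemma~\ref{l:classical}(4) and \eqref{e:bounds}. So one of the following holds:
\begin{itemize}
\item[(i)] $S$ is a group over the field of order $q$, and $S$ and $L$ are both linear, both unitary, or both symplectic or orthogonal;
\item[(ii)] $L=L_n(u^2)$ and $S$ is symplectic or orthogonal over the field of order $u$.
\end{itemize}
By \eqref{e:order}, every prime divisor of $\Delta$ divides $\prod_{j=N}^n(Q^j-1)$. Call a prime $r\ne p$ {\em inner} if $e(r,Q)$ has no multiple in $[N,n]$. Inner primes do not divide $|G|/|S|$. So a product of inner primes lies in $\omega(S)$ whenever it lies in $\omega(G)$.

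In (ii), let $a$ be odd with $n/2<a<N$. Primes $r,r'$ with $e(r,u)=a$ and $e(r',u)=2a$ are inner, and $rr'\notin\omega(S)$ by Lemma~\ref{l:orth}. Thus
\begin{equation}\label{e:half}
\text{in (ii), no element order of $G$ is divisible by }\Phi_a^*(q).
\end{equation}

\begin{lemma}
Case {\rm(C)} is impossible.
\end{lemma}

\begin{proof}
Let $L$ be linear or unitary. Choose $i=0.6n+o(n)$ coprime to $2n$, and put $j=n-i$. The number in Lemma~\ref{l:lin}(2) with parts $i,j$ exceeds $m_1(L)/D$, so it lies in $\omega(G)$. By \eqref{e:half}, we are in (i). The primes of $R_i\cup R_j$ are inner, so their product lies in $\omega(S)$. Lemma~\ref{l:lin} now gives $N\geqslant i+j=n$. Hence $G\simeq S\simeq L$.

Let $L$ be symplectic or orthogonal. Take $\varepsilon$ to be the sign of $L$ if $L=O_{2n}^\pm(q)$, and either sign otherwise. We choose an admissible partition of type $\varepsilon$ in the sense of the proof of Lemma~\ref{l:good}. If $\varepsilon=-$ or $n$ is odd, use two parts within $O(1)$ of $0.6n$ and $0.4n$. Otherwise use an odd plus part, an odd minus part and an even plus part, within $O(1)$ of $0.55n$, $0.27n$ and $0.18n$. For each part $j$, choose a prime $r$ with $e(r,q)=2j$ if $j$ is a plus part, and $e(r,q)=j$ otherwise.

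These primes are inner and their product lies in $\omega(G)$. So it divides one of the numbers $[q^{n_1}-\varepsilon_1,\dots,q^{n_s}-\varepsilon_s]$ of Lemma~\ref{l:orth} for $S$. Each of our parts divides some $n_l$, while $\sum n_l=N\leqslant n$. The sizes of our parts force the $n_l$ to be exactly these parts, and the choice of the primes then forces $\prod\varepsilon_l=\varepsilon$. Thus $N=n$ and $S\ne O_{2n}^{-\varepsilon}(q)$ for every allowed $\varepsilon$. As $|S|\leqslant|L|$, it follows that $S\sim L$, and so $G\sim L$.
\end{proof}

\begin{lemma}
In cases {\rm(A)} and {\rm(B)}, possibility {\rm(ii)} does not occur.
\end{lemma}

\begin{proof}
Otherwise hypothesis (2) of Theorem~\ref{t:two} holds. Let $a,b$ be as in Lemma~\ref{l:m12}. If $n$ is even, then $a$ is odd, and $m_2(L)\in\omega(G)$ contradicts \eqref{e:half}. So $n$ is odd.

Suppose that $N<n$. Take an element of $G$ of order $m_1(L)$, which is coprime to $p$, and let $x$ be its order in $\overline G/C$. Then $m_1(L)/x\in\omega(C)$. Let $j$ be the even number among $N-2$ and $N-3$. We have $u^j+1\in\omega(S)$ and $(u^j+1,u^{2n}-1)\leqslant2$. Lemma~\ref{l:commute} gives $x\geqslant u^{N-3}/2$. Since $|\Out S|\leqslant8f=u^{O(1)}$, the group $S$ has an element of order $x'\geqslant u^{N-O(1)}$ dividing $u^{2n}-1$.

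By Lemma~\ref{l:orth}, $x'$ divides some $[u^{n_1}\pm1,\dots,u^{n_s}\pm1]$ with $\sum n_l=N$. If $n_l\nmid n$ and $g=(n_l,n)$, then $2g\leqslant n_l$ and $(u^{n_l}\pm1,u^{2n}-1)$ divides $(u^g-1)(u^g+1)$. Therefore
$$x'\ \text{ divides }\ 2[u^{g_1}\pm1,\dots,u^{g_t}\pm1],\quad\text{where }g_l\mid n\text{ and }\sum g_l\leqslant N.$$
Removing repetitions, we have $t=n^{o(1)}$. It follows that $\sum g_l\geqslant N-n^{o(1)}$. Each $g_l$ is at most $n/3$, so at least three of them exceed $n^{0.9}$. Two of these three come with the same sign. They are odd divisors of $n$, so their greatest common divisor $g$ exceeds $n^{0.8}$, and $u^g\pm1$ divides both corresponding numbers. Hence $\log_ux'\leqslant N-n^{0.8}+n^{o(1)}$, a contradiction.

So $N=n=a+b$. Take primes whose orders $e(r,u)$ are $2a$, $2b$, and the odd one of $a,b$. They are inner and divide $m_2(L)$, so their product lies in $\omega(S)$. The only number in Lemma~\ref{l:orth} divisible by the first two is $[u^a+1,u^b+1]$, and it is not divisible by the third.
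\end{proof}

\begin{lemma}
In cases {\rm(A)} and {\rm(B)}, possibility {\rm(i)} does not occur.
\end{lemma}

\begin{proof}
Put $k=n-N=o(n)$. If $L=O_{2n}^\varepsilon(q)$ and $k=0$, then $S\simeq L$, because the orders of the other candidates do not divide $|L|$. So in all cases the terms of $S$ form a subcollection of the terms of $L$. If no term is missing, then $S\sim L$ and $G\sim L$. Hence at least $\max\{k,1\}$ terms are missing, each of the form $q^j\pm1$ with $j\geqslant N$. Let $B$ be their product. By Lemma~\ref{l:commute},
\begin{equation}\label{e:C}
|C|_{p'}=\frac{\delta(S)B}{\delta(L)\,\theta},\quad\text{where }\theta\text{ divides }|\Out S|=O(f\delta(S)).
\end{equation}
Let $z_1,z_2\in\omega(S)$ be as in Lemma~\ref{l:classical}(4). It suffices to find $y\in\omega(C)$ coprime to one of $z_1,z_2$ such that
\begin{equation}\label{e:goal}
\frac{\log y}{(k+1)\log q}\longrightarrow\infty.
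\end{equation}
Indeed, then $yq^{N-4}>2q^n$, contrary to Lemma~\ref{l:commute}.

Assume (A), so that $\delta(L)\theta$ is bounded. If $k\leqslant2$, let $y$ be a prime divisor of a missing term with $e(y,q)\geqslant N$. Then $y>N$, so $y$ divides $|C|$ and does not divide $(z_1,z_2)$. Let $k\geqslant3$. The identity $i/\varphi(i)=\sum_{d\mid i}\mu^2(d)/\varphi(d)$ gives
$$\sum_{N<i<n}i/\varphi(i)=O(k+\log n).$$
So there is a set $J$ containing at least half of these indices, on which $\varphi(i)/k\geqslant cn/(k+\log n)\to\infty$. For $i\in J$, the number $\Phi_{K_i}^*(p)$ divides $|C|$ and is coprime to $|S|$. If one of these numbers shares a prime with the order of a special factor of $C$, we take it as $y$, by \eqref{e:lead}. Otherwise Lemma~\ref{l:fixed} provides $y$.

Assume (B). The number $B$ divides $E=\prod_{j=N}^n|Q^j-1|$. Among $k+1$ consecutive integers, at most $\lfloor k/e\rfloor+1$ are divisible by a given $e$. So the ratio of $E$ to the least common multiple of its $k+1$ factors divides $\prod_{j=1}^k(Q^j-1)$. Together with \eqref{e:abc} and $k=o(n)$, this gives
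$$\log(B/\rad B)\leqslant\log(E/\rad E)=o((k+1)n\lambda),$$
whereas $\log B\geqslant c(k+1)n\lambda$. Write $|C|_{p'}=sw$, where $s$ is the product of the primes of multiplicity one. By \eqref{e:C}, $s=B^{1-o(1)}$ and $w=B^{o(1)}$.

Fix a large absolute constant $N_0$. Let $T$ be a classical composition factor of $C$ of length $N'>N_0$ and base $U$, and put $t=\lfloor(N'-1)/2\rfloor$. Gaussian binomial coefficients are integers, so the square of $\prod_{j=2}^t(U^j-1)$ divides $|T|$. By Lemma~\ref{l:numbers}(2), the $p'$-part of this product is at least $|T|^{1/9}$. For an alternating factor $T$ of degree $t>N_0$, we have $(s,|T|)\leqslant4^t$, while $|T|$ is divisible by $v^{\lceil t/4\rceil}$ for $v\in\{2,3\}\setminus\{p\}$. Hence the primes of $s$ that occur in factors of these two kinds have product at most $w^{O(1)}=B^{o(1)}$.

Choose $z\in\{z_1,z_2\}$ with $(s,z)\leqslant\sqrt{s(q+1)}$. Let $\rho$ consist of the prime divisors of $s$ that neither divide $z$ nor occur in the factors just considered. Then $|C|_\rho\geqslant B^{1/2-o(1)}$. By Lemma~\ref{l:cyclic}(3), $C$ has a $\rho$-element of order $y\geqslant B^c$, and \eqref{e:goal} holds.
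\end{proof}

Each of (A), (B) and (C) has led to a contradiction, which proves Theorems \ref{t:two} and \ref{t:top}.

\section{New examples of groups with the same order and largest element order}

Possibility (ii) of the previous section arises because $L_n(u^2)$ and $O_{2n}^-(u)$ have the same base and length. It does occur if only $m_1$ is prescribed. So the second largest element order cannot be omitted from Theorem~\ref{t:two}, even over a fixed field.

\begin{prop}
Let $u$ be a power of an odd prime $p$ with $u\ne p$, and let $n>20$ be divisible by $2(u^2-1)_2$. Put $L=L_n(u^2)$ and $G=O_{2n}^-(u)\times Z$, where $Z$ is cyclic of order
$$\Delta=\frac{2(u^n-1)}{(u^2-1)(n,u^2-1)}.$$
Then $|G|=|L|$ and $m_1(G)=m_1(L)$.
\end{prop}

\begin{proof}
The number $(u^n-1)/(u^2-1)$ is congruent to $n/2$ modulo $u^2-1$, and its $2$-part is $(n/2)_2$. Hence $\Delta$ is an even integer. Since $(4,u^n+1)=2$, the order formulas give $|G|=|L|$.

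Put $x=(u^n+1)/2$. By Lemma~\ref{l:m12}, $m_1(L)=x\Delta$. The number $x$ is an element order of $O_{2n}^-(u)$ coprime to $\Delta$, so $m_1(L)\in\omega(G)$. It remains to check that $z/(z,\Delta)\leqslant x$ for every $z\in\omega(O_{2n}^-(u))$.

This spectrum is contained in $\omega(O_{2n+1}(u))$. Put $h_0=0$ and $h_k=(p^{k-1}+1)/2$ for $k\geqslant1$. By \cite[Corollary 6]{But10}, it suffices to consider the following values of $z$:
\begin{enumerate}
\item $(u^n\pm1)/2$;
\item $p^k(u^{n-h_k}\pm1)/2$, where $k\geqslant1$ and $h_k<n$;
\item $p^k$, where $h_k=n$;
\item $p^k[u^{n_1}\pm1,\dots,u^{n_s}\pm1]$, where $k\geqslant0$, $s\geqslant2$ and $h_k+\sum n_j=n$.
\end{enumerate}
We have $p^k\leqslant u^{h_k/2}$, so the numbers in (1)--(3) do not exceed $x$. In (4), both $z$ and $\Delta$ are even, and therefore
$$\frac z{(z,\Delta)}\leqslant\frac z2\leqslant p^k\prod_{j=1}^s\frac{u^{n_j}+1}2\leqslant\Bigl(\frac23\Bigr)^su^n<x.\qedhere$$
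\end{proof}

\end{document}
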